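\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\SG}{SG}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\M}{M}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sd}{\mathcal S_d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
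\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\NilBohr}[1]{\mathrm{Nil}_{#1}\text{-}\mathrm{Bohr}_0}

\title[Multiple recurrence and sums with bounded gaps]
{Multiple Recurrence and Sums with Bounded Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the common differences of the $(d+1)$-term arithmetic
progressions in a set of positive upper Banach density form an $\SG_d^*$ set.
This strengthens both the theorem of Cao and Zhao on $\NilBohr{d}$ sets and the
IP Szemer\'edi theorem of Furstenberg and Katznelson. More generally, we prove
$d$-fold recurrence along index sets with gaps at most $d$ for commuting
measure preserving transformations. The gap bound $d$ is optimal, and the
corresponding Hales--Jewett statement is false.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

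\subsection{Progressions and the question of Host and Kra}

The \emph{gaps} of a finite set $\alpha\subseteq\N=\{1,2,\ldots\}$ are the
differences between its consecutive elements. Write $\Sd$ for the family of
finite nonempty sets all of whose gaps are at most $d$. Given a sequence
$P=(p_i)_{i\geq1}$ in $\N$, let
\[
 p_\alpha=\sum_{i\in\alpha}p_i,\qquad \SG_d(P)=\{p_\alpha:\alpha\in\Sd\}.
\]
A set of integers is $\SG_d^*$ if it meets $\SG_d(P)$ for every $P$. It is
$\NilBohr{d}$ if it contains the set of return times of a point of a $d$-step
nilsystem to one of its neighbourhoods.

Both notions are due to Host and Kra \cite{HK}, who asked whether
$\NilBohr{d}\subseteq\SG_d^*$. Konieczny \cite{Kon} obtained
$\NilBohr{d}\subseteq\SG_{4d}^*$. Cao and Zhao \cite{CZ} recently settled the
question, by proving recurrence along $\SG_d(P)$ in distal systems whose Ellis
group has a closed central filtration of length $d$.

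We show that the conclusion holds for a larger class of sets, defined without
any nilpotent structure. For $E\subseteq\Z$, let $d^*(E)$ be its upper Banach
density and put
\[
 C_d(E)=\{n\in\N:E\cap(E-n)\cap\cdots\cap(E-dn)\neq\varnothing\}.
\]
By a theorem of Huang, Shao and Ye \cite[Theorem~A(1)]{HSY}, every
$\NilBohr{d}$ set contains $C_d(E)$ for some syndetic set $E$. The answer to
the question of Host and Kra is therefore a special case of the following
result.

\begin{theorem}\label{thm:comb}
If $d\geq1$ and $d^*(E)>0$, then $C_d(E)$ is an $\SG_d^*$ set. More precisely,
for every $\delta>0$ there is $N=N(d,\delta)$ such that, whenever
$d^*(E)\geq\delta$ and $p_1,\ldots,p_N\in\N$, some $\alpha\in\Sd$ with
$\alpha\subseteq\{1,\ldots,N\}$ satisfies
\[
 d^*\bigl(E\cap(E-p_\alpha)\cap\cdots\cap(E-dp_\alpha)\bigr)\geq1/N.
\]
\end{theorem}

For $d\geq2$ this covers sets to which no result on Nil-Bohr sets applies.
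Indeed, Alweiss \cite{Alw} (see also \cite{Green}) constructed a set
$S\subseteq\N$ that meets every Nil-Bohr$_0$ set, and a finite colouring of
$\N$ with no monochromatic three-term progression of difference in $S$. If $E$
is a colour class of positive upper density, then $C_d(E)\cup\{0\}$ is not
$\NilBohr{k}$ for any $k$.

With no restriction on the gaps, Theorem~\ref{thm:comb} is the IP Szemer\'edi
theorem of Furstenberg and Katznelson \cite{FK85}. Its finite form bounds the
gaps in terms of $d$ and $\delta$. For $d\geq2$ we know of no earlier bound
independent of $\delta$, nor of one independent of the number of colours in van
der Waerden's theorem. Our bound $d$ cannot be replaced by $d-1$; see
Proposition~\ref{prop:sharp}.

\subsection{The dynamical theorem}

We derive Theorem~\ref{thm:comb} from our main result, which concerns commuting
transformations.

\begin{theorem}\label{thm:dyn}
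For every $d\geq1$ and $\delta>0$ there is $N$ with the following property. Let
$T_{j,i}$, for $1\leq j\leq d$ and $1\leq i\leq N$, be commuting invertible
measure preserving transformations of a probability space $(X,\mu)$, and put
$T_{j,\alpha}=\prod_{i\in\alpha}T_{j,i}$. If $\mu(A)\geq\delta$, then there is
$\alpha\in\Sd$ with $\alpha\subseteq\{1,\ldots,N\}$ and
\[
 \mu\bigl(A\cap T_{1,\alpha}^{-1}A\cap\cdots\cap T_{d,\alpha}^{-1}A\bigr)
 \geq1/N.
\]
\end{theorem}

The dynamical theorem of \cite{CZ} also follows; see Remark~\ref{rem:CZ}. Our
proof uses compactness and gives no explicit value of $N$.

The IP Szemer\'edi theorem is a direct consequence of the density Hales--Jewett
theorem, so one might expect Theorem~\ref{thm:dyn} to come from a version of
the latter with bounded gaps. Proposition~\ref{prop:HJ} shows that there is no
such version, even for colourings and three letters.

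\subsection{Strategy of the proof}

We split the indices into $d$ residue classes, called tracks, so that a member
of $\Sd$ becomes a path in $\{0,1\}^d\setminus\{0\}$. This picture is taken
from \cite{CZ}. The density Hales--Jewett theorem gives recurrence along a sum
of several separated paths, and our task is to delete all of them but the
first. To do so, we choose the paths at random. While one track is occupied,
the others can be varied freely, and averaging over such variations eliminates
one of the transformations. After $d-1$ steps only one transformation is left.
Single recurrence along intervals of the last track then shows that a later
path can be deleted with positive probability. Finally, we condition on these
events without changing the density of $A$.

Several tools are adapted from earlier work. The passage to a stationary law by
Ramsey's theorem follows Furstenberg and Katznelson \cite{FK91}. Removing one
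transformation at a time, by means of reducible functions and extensions, is
the method of Tao \cite{Tao}, Austin \cite{Aus} and Walsh \cite{Walsh} for norm
convergence. The selection of intervals in the last step is modelled on
Shelah's proof of the Hales--Jewett theorem \cite{Shelah}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} introduces the systems we work with and a
correspondence principle. Section~\ref{sec:means} proves an ergodic theorem for
them. Section~\ref{sec:elim} carries out the elimination.
Theorems~\ref{thm:comb} and~\ref{thm:dyn} are proved in
Section~\ref{sec:proof}, and the two counterexamples are in
Section~\ref{sec:examples}.

\section{Patterns and spreadable systems}\label{sec:prelim}

Fix $d\geq1$. All points of $\R$ that we name are rational. An \emph{interval}
is open and nonempty, possibly unbounded, unless it is written as $[a,b)$.
Functions on probability spaces are real valued, relations between them hold
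almost everywhere, and $\|\cdot\|$ is the $L^2$ norm. Every auxiliary random
object takes finitely many values, and $\E$ denotes expectation over these
objects only.

\subsection{Patterns, loops and paths}

A \emph{pattern} is a right-continuous step function $v:\R\to\Z^d$ with bounded
support and finitely many jumps, all at rational points. Its coordinates are
its \emph{tracks}, and $\supp v$ is its closed support. Patterns form a
countable abelian group $V$, and those supported in an interval $I$ form a
subgroup $V(I)$. We write $[a,b)_r=\one_{[a,b)}e_r$, where $e_1,\ldots,e_d$ is
the standard basis of $\Z^d$.

\begin{definition}
A pattern $m$ is a \emph{loop} if $e_d+m$ takes values in $\{0,1\}^d$ and every
real number has a neighbourhood on which some track of $e_d+m$ is identically
$1$. A \emph{path} is a pattern $[a,b)_d+m$, where $a<b$ and $m$ is a loop
supported in $(a,b)$.
\end{definition}

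If $d\geq2$, the loops supported in $I$ generate $V(I)$. Indeed, $[a,b)_r$ is a
loop for $r<d$, and so is $[a',b')_1-[a,b)_d$ for $a'<a<b<b'$.

Let $\cO$ be the countable group of increasing piecewise linear homeomorphisms
of $\R$ that have finitely many pieces, have rational slopes and breakpoints,
and are the identity outside a compact set. For open $U\subseteq\R$, let
$\cO(U)$ consist of those that are the identity outside a compact subset of
$U$. The group $\cO$ acts on $V$ by $\sigma v=v\circ\sigma^{-1}$. Put
\[
 \Gamma=V^d,\quad G=\Gamma\rtimes\cO,\quad
 \Gamma(I)=V(I)^d,\quad G(I)=\Gamma(I)\rtimes\cO(I).
\]

\subsection{Systems and extensions}

A \emph{spreadable system}, or simply a \emph{system}, is a continuous action
of $G$ on a compact metric space $X$ with an invariant probability measure
$\mu$. We use the induced action on functions, and write $T_\gamma$ and
$\sigma$ for the operators of $\gamma\in\Gamma$ and $\sigma\in\cO$. The $d$
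factors of $\Gamma$ give commuting actions $T^1,\ldots,T^d$ of $V$, with
\[
 \sigma T^j_v=T^j_{\sigma v}\sigma.
\]
We let $T^0$ be the trivial action. A function is \emph{flat on $U$} if it is
fixed by $\cO(U)$. If $g$ is flat on $U$ and $v$ has no jump in $U$, then
$T^j_vg$ is flat on $U$.

Functions on a system are also regarded as functions on its extensions. Any two
extensions of $X$ have a common extension, their relatively independent joining
over $X$.

\begin{lemma}\label{lem:ext}
For each $n$, let $(g_{1,n},\ldots,g_{p,n})$ be a random tuple of functions on
a system $X$, all bounded by $1$. There are functions $g_1,\ldots,g_p$ on an
extension of $X$, bounded by $1$, and a subsequence along which
\[
 \E\int\phi\prod_{l=1}^k\tau_lg_{i_l,n}\longrightarrow
 \int\phi\prod_{l=1}^k\tau_lg_{i_l}
\]
for all $\phi\in L^\infty(X)$, $k\geq0$, $\tau_l\in G$ and $1\leq i_l\leq p$.
\end{lemma}

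\begin{proof}
The joint law of $x$ and $(\tau g_{i,n}(x))_{\tau,i}$ is a $G$-invariant
measure on $X\times([-1,1]^p)^G$. Take a weak$^*$ limit. The convergence
extends from continuous to bounded $\phi$ because the first marginal is always
$\mu$.
\end{proof}

\subsection{Invariant functions}

For a subgroup $H\leq G$, let $\Pi_H$ be the conditional expectation onto the
$H$-invariant functions. By the mean ergodic theorem, it can be approximated on
any finite subset of $L^2$ by a convex combination of elements of $H$. In
particular, $\Pi_Hg$ is unchanged by passing to an extension. If $H'$
normalizes $H$, then $\Pi_H\Pi_{H'}=\Pi_{HH'}$.

\begin{lemma}\label{lem:stable}
Let $H$ be one of $\cO,\Gamma,G$, and let $I\subseteq I'$ be intervals. If
$g\in L^2$ is flat on an open set containing $I'\setminus I$, then
$\Pi_{H(I)}g=\Pi_{H(I')}g$.
\end{lemma}

\begin{proof}
There are $\sigma_n\in\cO$ fixing $g$ such that the intervals $\sigma_nI$
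contain $I$ and increase to $I'$. The function
$\Pi_{H(\sigma_nI)}g=\sigma_n\Pi_{H(I)}g$ is an orthogonal projection of
$\Pi_{H(I)}g$ and has the same norm, so the two are equal. Now use
$H(I')=\bigcup_nH(\sigma_nI)$.
\end{proof}

For $t\leq\infty$, write $\Pi_t=\Pi_{G(-\infty,t)}$ and let $\cZ_t$ be the
corresponding $\sigma$-algebra. These $\sigma$-algebras decrease as $t$
increases. If $\gamma$ is supported in $[t,\infty)$, then $T_\gamma$ commutes
with $\Pi_t$. By Lemma~\ref{lem:stable},
\begin{equation}\label{eq:slide}
 \Pi_tg=\Pi_{t'}g
 \quad\text{if $g$ is flat on $(t_0,t')$ and $t_0<t\leq t'$.}
\end{equation}
The next lemma is a form of the Poincar\'e recurrence theorem.

\begin{lemma}\label{lem:poincare}
Let $g$ be bounded and flat on $(t_0,t)$, and let $t_0<a<b<t\leq\infty$. Then
$\Pi_t(g\cdot T^d_{[a,b)_d}g)\geq(\Pi_tg)^2$.
\end{lemma}

\begin{proof}
Call the left side $h$. By flatness it does not depend on $(a,b)$. Choose
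$a<b_1<\cdots<b_n<t$ and put $g_n=\frac1n\sum_iT^d_{[a,b_i)_d}g$. Then
\[
 (\Pi_tg)^2=(\Pi_tg_n)^2\leq\Pi_t(g_n^2)
 =\tfrac1n\Pi_t(g^2)+\bigl(1-\tfrac1n\bigr)h.
\]
Let $n\to\infty$.
\end{proof}

\subsection{A correspondence principle}

We now turn a failure of Theorem~\ref{thm:dyn} into a single system.

\begin{proposition}\label{prop:corr}
Suppose that Theorem~\ref{thm:dyn} fails for $d$ and $\delta$. Then there are a
system $X$ and a function $f:X\to\{0,1\}$, flat on $\R$, such that
\begin{equation}\label{eq:bad}
 \int f\geq\delta,\qquad
 \prod_{j=0}^dT^j_vf=0\quad\text{for every path }v.
\end{equation}
\end{proposition}

\begin{proof}
For each $N$ choose a counterexample $(X_N,\mu_N,(T_{j,i}),A_N)$.

Let $\iota$ be a strictly increasing map from a finite set of rationals to
$\Z\cap[0,N/d]$. To a pattern $v$ with jumps in the domain of $\iota$, attach
$v^\iota\in\Z^N$ as follows. If $t<t'$ are consecutive points of the domain and
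$\iota(t)\leq k<\iota(t')$, then the block of coordinates $dk+1,\ldots,dk+d$
equals $v(t)$. All other coordinates vanish. The vector $v^\iota$ is additive
in $v$, and it involves only the values of $\iota$ at the jumps of $v$. If $v$
is a path, the nonzero blocks are consecutive, and any two adjacent ones have a
$1$ in the same place. Hence $v^\iota=\one_\alpha$ for some $\alpha\in\Sd$.

For $\gamma=(v_1,\ldots,v_d)$ and finite $B\subseteq\Gamma$, put
\[
 T(\gamma,\iota)=\prod_{j,i}T_{j,i}^{v_j^\iota(i)},\qquad
 \lambda_N(B,\iota)=\mu_N\Bigl(\bigcap_{\gamma\in B}
 T(\gamma,\iota)^{-1}A_N\Bigr).
\]
Whenever both sides are defined, we have
$\lambda_N(B+\gamma,\iota)=\lambda_N(B,\iota)$ and
$\lambda_N(\sigma B,\iota)=\lambda_N(B,\iota\circ\sigma)$.

Let finite sets $B_n$ increase to $\Gamma$. Apply Ramsey's theorem to the
colourings $\iota\mapsto\lfloor n\lambda_N(B,\iota)\rfloor$ for
$B\subseteq B_n$. It gives $N\geq n$ and a map $\iota_n$, defined on all jumps
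occurring in $B_n$, such that
\[
 |\lambda_N(B,\iota_n)-\lambda_N(\sigma B,\iota_n)|\leq1/n
 \quad\text{whenever }B,\sigma B\subseteq B_n.
\]
Along a subsequence, the laws of
$(\one_{A_N}\circ T(\gamma,\iota_n))_{\gamma\in B_n}$ converge to a measure on
$X=\{0,1\}^\Gamma$. It is invariant under $\Gamma$ and $\cO$. The coordinate
$f$ at $0\in\Gamma$ has the required properties.
\end{proof}

\subsection{Combinatorial lines}

Let $\Sigma$ be a finite alphabet, and let $\ell\in(\Sigma\cup\{*\})^n$ contain
at least one $*$. Write $\ell(j)$ for the word obtained by replacing each $*$
with $j$. The set $\{\ell(j):j\in\Sigma\}$ is a \emph{combinatorial line}, and
$\{i:\ell_i=*\}$ is its \emph{wildcard set}.

\begin{theorem}[Density Hales--Jewett \cite{FK91,Polymath}]\label{thm:DHJ}
For every finite $\Sigma$ and $\eta>0$ there is $n$ such that every subset of
$\Sigma^n$ with at least $\eta|\Sigma|^n$ elements contains a combinatorial
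line.
\end{theorem}

\section{Averages over patterns}\label{sec:means}

Loops do not form a group, so we cannot average over them along F{\o}lner sets.
In this section we define a substitute. We list its formal properties, prove a
decomposition lemma, and deduce that the multiple averages we need exist.

A \emph{class} is an $\cO$-invariant subset of $V$ that contains $0$ and is
closed under sums of patterns with disjoint supports. The loops form a class. A
\emph{frame} $\cF$ is a finite family of disjoint intervals, each equipped with
a class. Its \emph{domain} $|\cF|$ is the union of the intervals. We write
$v\in\cF$ if $v$ is a sum of patterns, one for each interval, each supported in
that interval and belonging to its class. A \emph{subframe} is obtained by
replacing each interval with a subinterval and keeping the classes.

\begin{definition}\label{def:mean}
A bounded map $\Phi:\cF\to L^2$ has \emph{mean} $g\in L^2$ if, for every
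subframe $\cF'$ and every $\eps>0$, there is a random $s\in\cF'$ such that
\[
 \|\E\Phi(s+u)-g\|\leq\eps
 \quad\text{for all $u\in\cF$ vanishing on $|\cF'|$.}
\]
We then write $g=\M_\cF\Phi=\M_{v\in\cF}\Phi(v)$.
\end{definition}

One random $s$ can serve finitely many pairs $(\Phi,g)$ at once. To see this,
choose one for each pair, independently and in subframes of $\cF'$ with
disjoint domains, and add them.

\begin{lemma}\label{lem:mean}
Means have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The mean is unique, linear and order preserving, and it lies in the
closed convex hull of the values. It commutes with bounded linear operators. A
uniform limit of maps with means has a mean.
\item Suppose that $\Phi$ has a mean over $\cF$. If $\cF'$ is a subframe and
$w\in\cF$ vanishes on $|\cF'|$, then $\M_{v\in\cF'}\Phi(v+w)=\M_\cF\Phi$.
\item Suppose that $\Phi$ has a mean over $\cF$, and divide the intervals of
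$\cF$ into two frames $\cF_1,\cF_2$. If $\M_{v\in\cF_1}\Phi(v+w)=g$ for every
$w\in\cF_2$, then $\M_\cF\Phi=g$.
\item If $\Phi$ has a mean over $\cF$ and $\sigma\in\cO$, then
$\M_{v\in\sigma\cF}\Phi(\sigma^{-1}v)=\M_\cF\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition and the preceding observation. Parts (b)
and (d) are immediate. For (c), take subframes $\cF'$ of $\cF$ and $\cF_1'$ of
$\cF_1$ with disjoint domains, and choose $s\in\cF'$ as in the definition. The
map $u\mapsto\E\Phi(s+u)$ on $\cF_1'$ stays within $\eps$ of $\M_\cF\Phi$, and
by (b) its mean is $g$.
\end{proof}

Let $0\in J\subseteq\{0,\ldots,d\}$. A \emph{$J$-form} is a finite sum of maps
\[
 V\ni v\longmapsto\prod_{j\in J}T^j_vg_j,\qquad g_j\in L^\infty.
\]
It is \emph{flat on $U$} if all the coefficients $g_j$ can be taken flat on
$U$. The $J$-forms flat on $U$ form an algebra. The next lemma allows us to
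remove one action from a form.

\begin{lemma}\label{lem:split}
Let $\cF$ be a frame, let $k\in\{1,\ldots,d\}\setminus J$, and let
$g\in L^\infty(X)$ be flat on $|\cF|$. Then $g=g'+g''$, where $g',g''$ are
bounded and flat on $|\cF|$, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\eta>0$ there is a $J$-form $\Psi$ on an extension of $X$,
flat on $|\cF|$, with $\|T^k_vg'-\Psi(v)\|\leq\eta$ for all $v\in\cF$.
\item Let $\cF'$ be a subframe, let $\Theta$ be a $J$-form on $X$ flat on
$|\cF'|$, and let $w\in V$ have no jump in $|\cF'|$. Then
$\Phi(v)=T^k_{v+w}g''\cdot\Theta(v)$ has mean $0$ over $\cF'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $g'\in L^2(X)$ \emph{reducible} if it satisfies (i). The reducible
functions form a closed subspace containing the constants. Taking $v=0$ shows
that they are flat on $|\cF|$. If $g'$ is reducible then so is $|g'|$, because
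$|\Psi|$ is a uniform limit of polynomials in $\Psi$. The subspace is thus a
closed sublattice containing the constants, and the projection onto it is a
conditional expectation. Let $g'$ be the projection of $g$ and put $g''=g-g'$.

It remains to prove (ii). We may assume that $\Theta$ is a single product, and
that $g''$ and the coefficients of $\Theta$ are bounded by $1$. Suppose that
Definition~\ref{def:mean} fails for a subframe $\cF''$ of $\cF'$ and some
$\eps>0$. We shall find a reducible $D$ with $\int g''D\geq\eps^2$,
contradicting the choice of $g''$.

\smallskip\noindent\emph{Step 1: finitely many patterns.}
Let $\eta>0$, and let $\cU$ be a finite set of members of $\cF$ with
$0\in\cU$. Let $K$ be the domain of a subframe of $\cF$ that is relatively
compact in $|\cF|$ and contains the supports of the members of $\cU$. Take
$L\geq2|\cU|/\eta^2$, and choose $\sigma_1,\ldots,\sigma_L\in\cO(|\cF|)$ so
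that the sets $\sigma_lK$ are disjoint subsets of $|\cF''|$. With
$u_1,\ldots,u_L$ independent and uniform in $\cU$, put
\[
 s=\sigma_1u_1+\cdots+\sigma_Lu_L\in\cF''.
\]
By assumption there is $u\in\cF'$, vanishing on $|\cF''|$, for which
$h=\E\Phi(s+u)$ has norm greater than $\eps$. Set
\[
 \xi=T^k_{-(s+u+w)}\bigl(h\,\Theta(s+u)\bigr).
\]
Then $|\xi|\leq1$ and $\int g''\,\E\xi=\|h\|^2>\eps^2$.

The random functions $\E(\xi\mid u_l)-\E\xi$ are pairwise orthogonal, so
Bessel's inequality gives
\[
 \sum_{l=1}^L\E\|\E(\xi\mid u_l)-\E\xi\|^2\leq1.
\]
The same holds with $\Phi(s+u)$ in place of $\xi$. Hence there is $l$ such
that, for every $v\in\cU$,
\begin{equation}\label{eq:bessel}
 \|\E(\xi\mid u_l=v)-\E\xi\|\leq\eta,\qquad
 \|\E(\Phi(s+u)\mid u_l=v)-h\|\leq\eta.
\end{equation}
Put $s'=s-\sigma_lu_l$ and $h'=\E\Phi(s'+u)$. None of $s',u,w$ has a jump in
$\sigma_lK$, so $h'$ is flat on $\sigma_lK$. By \eqref{eq:bessel} we have
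$\|h-h'\|\leq\eta$ and, for $v\in\cU$,
\[
 \Bigl\|T^k_{\sigma_lv}\E\xi
 -\E\,T^k_{-(s'+u+w)}\bigl(h'\,\Theta(s'+u+\sigma_lv)\bigr)\Bigr\|\leq2\eta.
\]
Apply $\sigma_l^{-1}$, which fixes $g''$, and write $D=\sigma_l^{-1}\E\xi$. We
obtain random functions $g_j$, bounded by $1$ and flat on $K$, such that
\begin{equation}\label{eq:dual}
 \int g''D\geq\eps^2,\qquad
 \Bigl\|T^k_vD-\E\prod_{j\in J}T^j_vg_j\Bigr\|\leq2\eta\quad(v\in\cU).
\end{equation}

\smallskip\noindent\emph{Step 2: passage to the limit.}
Apply Step 1 with $\cU_n$ increasing to $\cF$, with $K_n$ increasing to
$|\cF|$, and with $\eta_n$ decreasing to $0$. This gives $D_n$ and $g_{j,n}$,
all bounded by $1$. Any convex combination of the $D_{n'}$ with $n'\geq n$
again satisfies \eqref{eq:dual} for $(\cU_n,K_n,\eta_n)$, since the choice of
$n'$ can be included in the randomness. By weak compactness and Mazur's lemma,
we may therefore assume that $D_n\to D$ in norm. Then $|D|\leq1$ and
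$\int g''D\geq\eps^2$.

Fix $Q\in\N$, and take $Q$ independent copies $(g^{(i)}_{j,n})_{j\in J}$ of
$(g_{j,n})_{j\in J}$. For each $v\in\cF$,
\[
 \limsup_{n\to\infty}\E\Bigl\|T^k_vD-\frac1Q\sum_{i=1}^Q
 \prod_{j\in J}T^j_vg^{(i)}_{j,n}\Bigr\|^2\leq\frac1Q.
\]
Lemma~\ref{lem:ext} provides limit functions $g^{(i)}_j$ on an extension. They
are flat on $|\cF|$, since each element of $\cO(|\cF|)$ fixes $g^{(i)}_{j,n}$
for large $n$. They define a $J$-form $\Psi$ with
$\|T^k_vD-\Psi(v)\|^2\leq1/Q$ for all $v\in\cF$. As $Q$ is arbitrary, $D$ is
reducible.
\end{proof}

\begin{proposition}\label{prop:ergodic}
Every form that is flat on $|\cF|$ has a mean over $\cF$. The mean is flat on
$|\cF|$, and on every open set disjoint from $|\cF|$ on which the form is flat.
\end{proposition}

\begin{proof}
We induct on the number of actions, for all systems at once. A $\{0\}$-form is
constant in $v$. For the inductive step, it suffices to treat
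$T^k_vg\cdot\Theta(v)$, where $\Theta$ is a $J$-form and $k\notin J$. Decompose
$g$ by Lemma~\ref{lem:split}. The part containing $g''$ has mean $0$. The part
containing $g'$ is uniformly approximated by $J$-forms $\Psi\Theta$ on
extensions. These have means by induction, and hence so do their conditional
expectations on $X$. Lemma~\ref{lem:mean}(a) gives the existence of the mean.

If $\sigma\in\cO$ preserves $\cF$ and fixes the coefficients of a form $\Phi$,
then $\sigma\Phi(v)=\Phi(\sigma v)$. By Lemma~\ref{lem:mean}(d), $\sigma$ fixes
$\M_\cF\Phi$.
\end{proof}

\section{Reduction to a single action}\label{sec:elim}

Throughout this section $d\geq2$. We first construct an average that eliminates
$T^1,\ldots,T^{d-1}$, using one track for each. We then apply it twice to
correlations that begin with an averaged path. The first application shows that
the loops of later paths have no effect. The second describes the effect of
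what remains.

Fix a sign $\varsigma\in\{1,-1\}$. For $1\leq k\leq d-1$, let $\cB_k$ be the
class of patterns with values in
\[
 \{0\}^k\times\{0,1\}^{d-1-k}\times\{0,\varsigma\},
\]
and put
\[
 R_k=\{t:2k+1<|t|<2k+2\},\qquad q_k=[-2k-3,-2k)_k+[2k,2k+3)_k.
\]
Thus $q_k$ occupies track $k$ on a neighbourhood of the closure of $R_k$. Let
$q=q_1+\cdots+q_{d-1}$. Let $\cA$ be the frame consisting of $R_0=(-2,2)$, with
the class of loops, and the two components of each $R_k$, with the class
$\cB_k$.

Given an interval $\Omega\supseteq[-2d-1,2d+1]$, write
\[
 \Omega_k=\{t\in\Omega:|t|>2k+1\},\qquad
 \cC=\{c\in\cB_{d-1}:\supp c\subseteq\Omega\setminus(-2d,2d)\}.
\]
In the next proposition it is essential that the error is bounded pointwise by
a function independent of $c$.

\begin{proposition}\label{prop:elim}
Let $\Phi$ be a form flat on $R_0\cup\Omega_1$, and let $\eps>0$. On an
extension there are finitely many bounded functions $g_n,h_n$ and a bounded
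$\zeta\geq0$, all flat on $\Omega_d$, such that $\int\zeta\leq\eps$ and
\[
 \Bigl|\M_{s\in\cA}\Phi(q+s+c)-\sum_ng_n\,T^d_ch_n\Bigr|\leq\zeta
 \quad\text{for all }c\in\cC.
\]
Each $h_n$ is fixed by $T^d_v$ for all $v\in V(R_0)$. If $\Phi$ is a
$\{0,\ldots,d-1\}$-form, one can take $h_n=1$.
\end{proposition}

\begin{proof}
For $s\in\cA$ and $c\in\cC$, write $w_k=q_{k+1}+\cdots+q_{d-1}+s+c$. Starting
with $\Phi_0=\Phi$, we construct $\{0,k+1,\ldots,d\}$-forms $\Phi_k$ on
successive extensions, flat on $R_0\cup\cdots\cup R_k\cup\Omega_{k+1}$, such
that
\begin{equation}\label{eq:step}
 \bigl|\M_{s\in\cA}\Phi_{k-1}(w_{k-1})-\M_{s\in\cA}\Phi_k(w_k)\bigr|
 \leq\zeta_k\quad(c\in\cC)
\end{equation}
for $1\leq k\leq d-1$. Here $\zeta_k$ will be bounded and flat on $\Omega_d$,
with $\int\zeta_k\leq\eps/d$. All the means below exist by
Proposition~\ref{prop:ergodic}.

Let $\cA_k$ be the part of $\cA$ on $R_0\cup\cdots\cup R_k$. Let $\cF_k$ be the
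frame obtained from $\cA_k$ by enlarging $R_k$ to $\Omega_k$. Then $\Phi_{k-1}$
is flat on $|\cF_k|$. Moreover $w_k\in\cF_k$, because on each track $r>k$ the
pattern $s$ is supported in $(-2r,2r)$, where $q_r$ (or $c$, if $r=d$)
vanishes. In fact $w_k$ is the sum of the $\cA_k$-part of $s$ and a member of
$\cF_k$ that vanishes on $|\cA_k|$. Parts (b) and (c) of Lemma~\ref{lem:mean}
therefore give
\begin{equation}\label{eq:absorb}
 \M_{s\in\cA}\Lambda(w_k)=\M_{\cF_k}\Lambda
 \quad\text{for every form $\Lambda$ flat on $|\cF_k|$.}
\end{equation}

By linearity we may suppose that $\Phi_{k-1}(v)=T^k_vg\cdot\Theta(v)$, where
$\Theta$ is a $\{0,k+1,\ldots,d\}$-form. Choose $C$ with $|\Theta|\leq C$.
Apply Lemma~\ref{lem:split} to $g$ and $\cF_k$, with a small $\eta>0$, and put
\[
 \Delta(v)=T^k_vg'-\Psi(v),\qquad
 \Phi_k(v)=T^k_{q_k}\Psi(v)\cdot\Theta(q_k+v).
\]
The jumps of $q_k$ are $\pm2k$ and $\pm(2k+3)$, so $\Phi_k$ has the required
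flatness. Since $w_{k-1}=q_k+w_k$,
\[
 \Phi_{k-1}(w_{k-1})-\Phi_k(w_k)
 =T^k_{w_{k-1}}g''\cdot\Theta(w_{k-1})
 +T^k_{q_k}\Delta(w_k)\cdot\Theta(w_{k-1}).
\]
If the part of $s$ outside $|\cA_k|$ is fixed, the first term has mean $0$ over
$\cA_k$ by Lemma~\ref{lem:split}(ii). By Lemma~\ref{lem:mean}(c) it has mean
$0$ over $\cA$. The second term is at most
$C(\eta+\eta^{-1}T^k_{q_k}\Delta(w_k)^2)$ in absolute value. Using
\eqref{eq:absorb} with $\Lambda=\Delta^2$, we obtain \eqref{eq:step} with
\[
 \zeta_k=C\bigl(\eta+\eta^{-1}T^k_{q_k}\M_{\cF_k}\Delta^2\bigr).
\]
This function is flat on $\Omega_{k+1}\supseteq\Omega_d$, and
$\int\zeta_k\leq2C\eta$. Taking $\eta$ small completes the construction.

Now write $\Phi_{d-1}(v)=\sum_ng_nT^d_v\tilde h_n$ and put
$h_n=\M_{s\in\cA}T^d_s\tilde h_n$. The required inequality holds with
$\zeta=\sum_k\zeta_k$. A loop $m$ supported in $R_0$ vanishes on the domain of
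some subframe of $\cA$, so $T^d_mh_n=h_n$ by Lemma~\ref{lem:mean}(b). Such
loops generate $V(R_0)$. Finally, if $T^d$ does not occur in $\Phi$, we omit
$d$ from all the index sets above.
\end{proof}

For the rest of the section, let $f$ be bounded and flat on $\R$. Write
$\cL(a,b)$ for the frame of loops supported in $(a,b)$. For a pattern $u$
supported in $(b,\infty)$, define
\[
 F(a,b;u)=\M_{m\in\cL(a,b)}\prod_{j=0}^dT^j_{[a,b)_d+m+u}f.
\]
By Lemma~\ref{lem:mean}(d), $\sigma F(a,b;u)=F(\sigma a,\sigma b;\sigma u)$. In
particular, $F(a,b;u)$ is flat away from $a$, $b$ and the jumps of $u$. Fix
\[
 a_0=-2d-3,\qquad b_0=2d+2,\qquad\rho=2d+3.
\]
For $u$ supported in $(\rho,\infty)$, put
\[
 F(u)=F(a_0,b_0;u),\qquad\psi(u)=\Pi_\rho F(u).
\]
Then, with the convention $\min\varnothing=\infty$,
\begin{equation}\label{eq:psi}
 \psi(u)=\Pi_tF(a,b;u)\quad\text{whenever }a<b<t\leq\min\supp u.
\end{equation}
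Indeed, by \eqref{eq:slide} we may replace both $\rho$ and $t$ with
$t'=\min\supp u$, and some element of $\cO(-\infty,t')$ carries $(a_0,b_0)$ to
$(a,b)$.

A \emph{chain} is a finite, possibly empty, sum
$u=\sum_i([a_i,b_i)_d+m_i)$ of paths with $\rho<a_1<b_1<a_2<\cdots$. Its
\emph{skeleton} is $u^\circ=\sum_i[a_i,b_i)_d$.

\begin{lemma}\label{lem:skeleton}
For every chain $u$ we have $F(u)=F(u^\circ)$, and hence
$\psi(u)=\psi(u^\circ)$.
\end{lemma}

\begin{proof}
It suffices to remove the leftmost nonzero loop $m$. Write
$u=c+[a,b)_d+m+u'$, where $m$ is supported in $(a,b)$, the skeleton $c$ is
supported in $(\rho,a)$, and $u'$ is supported in $(b,\infty)$. The pattern
$z=[b_0,a)_d-c$ fills the empty stretches between $b_0$ and $a$. Put
\[
 \Delta(v)=\prod_{j=1}^dT^j_{[a_0,b)_d+m+u'+v}f
 -\prod_{j=1}^dT^j_{[a_0,b)_d+u'+v}f.
\]
With $\cL=\cL(a_0,b_0)$ and $D=\M_{v\in\cL}\Delta(v-z)$, we have
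$F(u)-F(u-m)=fD$. On the other hand, Lemma~\ref{lem:mean}(b) for the subframe
$\cL$ of $\cL(a_0,b)$ gives $\M_\cL\Delta=0$.

Let $\eps>0$. Choose a random loop $s_0$ supported in $(a_0,a_0+1)$ such that
\begin{equation}\label{eq:two}
 \|\E\Delta(s_0+v)\|\leq\eps,\qquad\|\E\Delta(s_0+v-z)-D\|\leq\eps
\end{equation}
for all $v\in\cL$ vanishing on $(a_0,a_0+1)$. Consider
\[
 \Xi(v)=T^d_{-v}\bigl(\E\Delta(s_0+v)\bigr)^2.
\]
The actions $v\mapsto T^j_vT^d_{-v}$, for $1\leq j\leq d$, and the given action
of $\cO$ make $X$ into another system. In that system $\Xi$ is a
$\{0,\ldots,d-1\}$-form, flat on $\Omega=(a_0+1,\min\supp m)$. Apply
Proposition~\ref{prop:elim} to it with $\varsigma=-1$. Since $h_n=1$ and the
error is arbitrarily small, $\M_{s\in\cA}\Xi(q+s+c')$ does not depend on
$c'\in\cC$. In particular,
\begin{equation}\label{eq:equal}
 \int\M_{s\in\cA}\Xi(q+s-z)=\int\M_{s\in\cA}\Xi(q+s).
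\end{equation}

For $s\in\cA$, the pattern $q+s$ is a loop supported in $[-2d-1,2d+1]$. Indeed,
it agrees with a loop on $R_0$, track $k$ of $e_d+q+s$ equals $1$ on $R_k$, and
track $d$ equals $1$ near every other point. Thus \eqref{eq:two} applies with
$v=q+s$. The right side of \eqref{eq:equal} is at most $\eps^2$, and the left
side is at least $\max(\|D\|-\eps,0)^2$. Hence $\|D\|\leq2\eps$ for every
$\eps>0$, and $D=0$.
\end{proof}

It remains to describe $\psi$ on skeletons.

\begin{proposition}\label{prop:pair}
Let $\eps>0$. On an extension there are finitely many bounded functions
$g_n,h_n$ and a bounded $\zeta\geq0$, all flat on $(\rho,\infty)$, such that
$\int\zeta\leq\eps$ and
\[
 \Bigl|\psi(c)-\sum_ng_n\,T^d_ch_n\Bigr|\leq\zeta
 \quad\text{for every skeleton }c.
\]
\end{proposition}

\begin{proof}
Let $\eta=\eps/(3d+1)$. We approximate $F(c)$ and then apply the projections
that make up $\Pi_\rho$.

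\smallskip\noindent\emph{Step 1: the function $F(c)$.}
Take $\varsigma=1$ and $\Omega=\R$, and put
\[
 \Phi(v)=\prod_{j=0}^dT^j_{[-3,3)_d+v}f,\qquad
 c_0=[a_0,-2d)_d+[2d,b_0)_d.
\]
Let $s\in\cA$, and let $s_0$ be its part in $R_0$. Then
\[
 [-3,3)_d+q+s+c_0=[a_0,b_0)_d+s_0+w,
\]
where $w=q+(s-s_0)-[-2d,-3)_d-[3,2d)_d$. The pattern $w$ vanishes on $R_0$ and
belongs to $\cL(a_0,b_0)$, because the intervals $(2k,2k+3)$ with
$1\leq k\leq d-1$ cover $[3,2d]$. Parts (b) and (c) of Lemma~\ref{lem:mean}
give $F(c)=\M_{s\in\cA}\Phi(q+s+c_0+c)$. As $c_0+c\in\cC$,
Proposition~\ref{prop:elim} yields
\begin{equation}\label{eq:F}
 \Bigl|F(c)-\sum_ng_n\,T^d_cT^d_{c_0}h_n\Bigr|\leq\zeta,
 \qquad\int\zeta\leq\eta.
\end{equation}

\smallskip\noindent\emph{Step 2: averaging over $\cO(-\infty,\rho)$.}
Put $\bar F(c)=\Pi_{\cO(-\infty,\rho)}F(c)$, and let
$\Pi'=\Pi_{\cO(2d+1,\rho)}$ and $\Pi''=\Pi_{\cO(-\infty,-2d-1)}$. Since $F(c)$
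is flat on $(a_0,b_0)$, Lemma~\ref{lem:stable} gives
$\Pi'F(c)=\Pi_{\cO(a_0,\rho)}F(c)$. This function is flat on $(a_0,\rho)$, so
the same lemma gives $\Pi''\Pi'F(c)=\bar F(c)$.

The conditional expectations $\Pi',\Pi''$ fix $g_n$ and $\zeta$. They commute
with $T^d_c$, with $\Gamma(R_0)$ and with $\cO(\rho,\infty)$. Applying them to
\eqref{eq:F} gives the case $j=d$ of the estimate
\begin{equation}\label{eq:Fj}
 \Bigl|\bar F(c)-\sum_ng_{j,n}\,T^j_ch_{j,n}\Bigr|\leq\zeta_j,
 \qquad\int\zeta_j\leq\eta,
\end{equation}
where $g_{j,n},h_{j,n},\zeta_j$ are bounded and flat on $(\rho,\infty)$, and
$h_{j,n}$ is fixed by $T^j_v$ for $v\in V(R_0)$. The function $\bar F(c)$ is
unchanged when the actions $T^1,\ldots,T^d$ are permuted. Hence, on a common
extension, \eqref{eq:Fj} holds for every $1\leq j\leq d$.

\smallskip\noindent\emph{Step 3: averaging over $\Gamma(-\infty,\rho)$.}
Let $B_j$ be the conditional expectation onto the functions fixed by all
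$T^j_v$ with $v\in V(R_0)$. By Lemma~\ref{lem:stable},
\[
 \psi(c)=\Pi_{\Gamma(-\infty,\rho)}\bar F(c)=\Pi_{\Gamma(R_0)}\bar F(c)
 =B_1\cdots B_d\bar F(c).
\]
Let $A_j$ be a convex combination of these operators $T^j_v$. They all fix
$T^j_ch_{j,n}$, so \eqref{eq:Fj} gives
\[
 |(A_j-B_j)\bar F(c)|\leq\zeta_j':=(A_j+B_j)\zeta_j
 +\sum_n\|h_{j,n}\|_\infty\,|(A_j-B_j)g_{j,n}|.
\]
By the mean ergodic theorem we can choose $A_j$ so that
$\int\zeta_j'\leq3\eta$. The operators $A_j,B_j$ are positive, preserve
integrals, and commute with each other and with $\cO(\rho,\infty)$.
Telescoping, we find
\[
 |\psi(c)-A_1\cdots A_d\bar F(c)|
 \leq\sum_{j=1}^dB_1\cdots B_{j-1}A_{j+1}\cdots A_d\,\zeta_j'.
\]
Finally, $A_1\cdots A_d$ is a finite convex combination of operators $T_\gamma$
with $\gamma\in\Gamma(R_0)$. Applying it to \eqref{eq:Fj} with $j=d$
approximates $A_1\cdots A_d\bar F(c)$ by a sum of the required kind. The total
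error is bounded by a function that is independent of $c$, flat on
$(\rho,\infty)$, and of integral at most $(3d+1)\eta$.
\end{proof}

\section{Deletion of paths and recurrence}\label{sec:proof}

We now show that, with conditional probability bounded below, one interval of a
skeleton can be deleted with little change in $\psi$. Conditioning on several
such events and applying Theorem~\ref{thm:DHJ} proves Theorem~\ref{thm:dyn}. We
then return to sets of integers.

In the following lemma $d\geq2$, and $\psi$ is as in Section~\ref{sec:elim}.

\begin{lemma}\label{lem:delete}
Let $\eps>0$ and $K\in\N$. After passing to an extension, there are
$\theta\in(0,1]$ and a $G$-invariant set $Y$ with $\mu(Y)\geq1-\eps$ for which
the following holds. Let $\rho<a<b<t$. For $1\leq k\leq K$, let
$\gamma_k\in\Gamma$ and let $c_k$ be a skeleton, both supported in
$[t,\infty)$. Then the set
\[
 S=\bigl\{\,\bigl|T_{\gamma_k}\bigl(\psi([a,b)_d+c_k)-\psi(c_k)\bigr)\bigr|
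 \leq\eps\text{ for all }k\,\bigr\}
\]
belongs to $\cZ_a$, and $\Pi_t\one_S\geq\theta$ on $Y$.
\end{lemma}

\begin{proof}
That $S\in\cZ_a$ follows from \eqref{eq:psi}. Apply Proposition~\ref{prop:pair}
with $\int\zeta\leq\eps^2/(8K)$, and put $Y=\{\Pi_\infty\zeta\leq\eps/(8K)\}$.
By Markov's inequality, $\mu(Y)\geq1-\eps$. By \eqref{eq:slide},
$\Pi_tT_{\gamma_k}\zeta=T_{\gamma_k}\Pi_\infty\zeta=\Pi_\infty\zeta$. Hence the
set
\[
 B=\{T_{\gamma_k}\zeta\leq\eps/4\text{ for all }k\}
\]
satisfies $\Pi_t\one_B\geq1/2$ on $Y$.

Let $h_{n,k}=T_{\gamma_k}T^d_{c_k}h_n$, and choose $\eta>0$ with
$\eta\sum_n\|g_n\|_\infty\leq\eps/2$. Partition $B$ into sets $B_1,\ldots,B_Q$,
some possibly empty, according to the values of all the
$\lfloor h_{n,k}/\eta\rfloor$. We can take $Q$ to depend only on $K$, $\eta$
and the functions $h_n$. Each $\one_{B_l}$ is flat on $(\rho,t)$. With
$y=[a,b)_d$, we have
\[
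 \bigl|T_{\gamma_k}\bigl(\psi(y+c_k)-\psi(c_k)\bigr)\bigr|
 \leq2T_{\gamma_k}\zeta+\sum_n\|g_n\|_\infty\,|T^d_yh_{n,k}-h_{n,k}|.
\]
Thus $\one_S\geq\sum_l\one_{B_l}\,T^d_y\one_{B_l}$. Lemma~\ref{lem:poincare}
and the Cauchy--Schwarz inequality give, on $Y$,
\[
 \Pi_t\one_S\geq\sum_{l=1}^Q(\Pi_t\one_{B_l})^2\geq\frac1{4Q}=:\theta.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
Suppose that the theorem fails, and take $X$ and $f$ from
Proposition~\ref{prop:corr}. If $d=1$, Lemma~\ref{lem:poincare} gives
$\int f\,T^1_{[0,1)_1}f\geq\delta^2$, contrary to \eqref{eq:bad}. So let
$d\geq2$. By \eqref{eq:bad},
\begin{equation}\label{eq:zero}
 \psi(0)=0.
\end{equation}

\smallskip\noindent\emph{Step 1: parameters and random paths.}
Take $n$ from Theorem~\ref{thm:DHJ} for $\Sigma=\{0,\ldots,d\}$ and
$\eta=\delta/4$. Put $K=(d+2)^n$ and $\kappa=\delta/(10K)$. For
$i=1,\ldots,n$ in turn, apply Lemma~\ref{lem:delete} with
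\[
 \eps_i=2^{-i}\kappa\,\theta_1\cdots\theta_{i-1},
\]
obtaining $\theta_i$ and $Y_i$. We work on the resulting extension and put
$Y=\bigcap_iY_i$. Then
\begin{equation}\label{eq:params}
 \int_Yf\geq\delta/2,\qquad\sum_{k>i}\eps_k\leq\kappa\theta_i.
\end{equation}

Fix $\rho<a_1<b_1<\cdots<a_n<b_n<a_{n+1}$ and let $y_i=[a_i,b_i)_d$. We choose
independent random paths $\pi_i=y_i+m_i$, with $m_i\in\cL(a_i,b_i)$, in the
order $i=n,\ldots,1$. Once the laws of $\pi_{i+1},\ldots,\pi_n$ are fixed, the
sums of subfamilies of these paths have finitely many possible values $u$. By
the definition of $F$, we can choose the law of $m_i$ so that, for all these
$u$,
\begin{equation}\label{eq:approx}
 \Bigl\|\E_{m_i}\prod_{j=0}^dT^j_{\pi_i+u}f-F(a_i,b_i;u)\Bigr\|
 \leq\kappa\,\theta_i\cdots\theta_n.
\end{equation}

\smallskip\noindent\emph{Step 2: conditioning.}
For $\ell\in(\Sigma\cup\{*\})^n$ and $0\leq i\leq n$, define
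$\gamma_i(\ell)\in\Gamma$ and the chain $u_i(\ell)$ by
\[
 T_{\gamma_i(\ell)}=\prod_{k>i,\ \ell_k\neq*}T^{\ell_k}_{\pi_k},\qquad
 u_i(\ell)=\sum_{k>i,\ \ell_k=*}\pi_k.
\]
For $1\leq i\leq n$, let $S_i$ be the set on which
\[
 \bigl|T_{\gamma_i(\ell)}\bigl(\psi(y_i+u_i(\ell)^\circ)
 -\psi(u_i(\ell)^\circ)\bigr)\bigr|\leq\eps_i\quad\text{for all }\ell.
\]
Put $W_i=\one_{S_i}/\Pi_{a_{i+1}}\one_{S_i}$ on $Y$, and $W_i=0$ off $Y$. Among
the random loops, $W_i$ depends only on $m_{i+1},\ldots,m_n$. By
Lemma~\ref{lem:delete}, it is $\cZ_{a_i}$-measurable, and
\[
 0\leq W_i\leq1/\theta_i,\qquad\Pi_{a_{i+1}}W_i=\one_Y.
\]
Write $W=W_1\cdots W_n$. Integrating out $W_1,\ldots,W_{i-1}$ in turn gives
\begin{equation}\label{eq:out}
 \int gW=\int_Yg\,W_i\cdots W_n
 \quad\text{for bounded $\cZ_{a_i}$-measurable $g$,}
\end{equation}
where $1\leq i\leq n+1$. In particular, $\nu(\phi)=\E\int\phi W$ defines a
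measure of total mass $\mu(Y)\leq1$ on the product of $X$ with the sample space
of the loops.

For $\omega\in\Sigma^n$, let
$f_\omega=T^{\omega_1}_{\pi_1}\cdots T^{\omega_n}_{\pi_n}f$. By
\eqref{eq:slide}, $\Pi_{a_1}f_\omega=\Pi_\infty f$. Since $W$ is
$\cZ_{a_1}$-measurable, \eqref{eq:out} and \eqref{eq:params} give
\[
 \nu(f_\omega)=\int_Y\Pi_\infty f=\int_Yf\geq\delta/2.
\]
Hence, on a set of $\nu$-measure at least $\delta/4$, the set
$\{\omega:f_\omega=1\}$ has density at least $\delta/4$ in $\Sigma^n$. By
Theorem~\ref{thm:DHJ},
\begin{equation}\label{eq:lower}
 \sum_\ell\nu\Bigl(\prod_{j=0}^df_{\ell(j)}\Bigr)\geq\delta/4,
\end{equation}
where the sum is over the words $\ell$ containing a $*$.

\smallskip\noindent\emph{Step 3: each line has small measure.}
Fix such an $\ell$, drop it from the notation $\gamma_k(\ell),u_k(\ell)$, and
let $i$ be the position of its first $*$. Then
\[
 \prod_{j=0}^df_{\ell(j)}=T_{\gamma_0-\gamma_i}\phi,\qquad
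 \phi:=T_{\gamma_i}\prod_{j=0}^dT^j_{\pi_i+u_i}f\geq0.
\]
The function $\phi$ is flat on $(-\infty,a_i)$, and $\gamma_0-\gamma_i$ is
supported in $[a_1,a_i)$. By \eqref{eq:slide},
\[
 \Pi_{a_1}T_{\gamma_0-\gamma_i}\phi=T_{\gamma_0-\gamma_i}\Pi_{a_i}\phi
 =\Pi_{a_i}\phi.
\]
Put $W'=\one_YW_{i+1}\cdots W_n$. Using \eqref{eq:out}, we obtain
\[
 \nu\Bigl(\prod_{j=0}^df_{\ell(j)}\Bigr)=\E\int\phi\,W_iW'
 \leq\theta_i^{-1}\,\E\int\phi\,W'.
\]
The weight $W'$ is $\cZ_{a_{i+1}}$-measurable, has integral $\mu(Y)$, and is at
most $(\theta_{i+1}\cdots\theta_n)^{-1}$. None of $W',\gamma_i,u_i$ depends on
$m_i$. We average over $m_i$ by \eqref{eq:approx}, and then use \eqref{eq:psi}
and Lemma~\ref{lem:skeleton}. This gives
\begin{equation}\label{eq:line}
 \nu\Bigl(\prod_{j=0}^df_{\ell(j)}\Bigr)
 \leq\kappa+\theta_i^{-1}\,\E\int W'\,T_{\gamma_i}\psi(u_i^\circ).
\end{equation}

By \eqref{eq:zero},
\[
 \psi(u_i^\circ)=\sum_{k>i,\ \ell_k=*}
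 \bigl(\psi(y_k+u_k^\circ)-\psi(u_k^\circ)\bigr).
\]
The term with index $k$ is $\cZ_{a_k}$-measurable. Since $\ell_k=*$, we have
$\gamma_i-\gamma_k\in\Gamma(-\infty,a_k)$, so $T_{\gamma_i}$ and $T_{\gamma_k}$
agree on this term. Its image is therefore at most $\eps_k$ in absolute value
on $S_k$. By \eqref{eq:params}, it follows that
$T_{\gamma_i}\psi(u_i^\circ)\leq\kappa\theta_i$ wherever $W'\neq0$. Thus the
right side of \eqref{eq:line} is at most $2\kappa$.

There are at most $K$ words $\ell$, so the sum in \eqref{eq:lower} is at most
$2\kappa K=\delta/5$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
Furstenberg's correspondence principle \cite{Fur} gives an invertible measure
preserving system $(X,\mu,T)$ and a set $A$ with $\mu(A)=d^*(E)$ such that
\[
 d^*\Bigl(\bigcap_{j=0}^d(E-jn)\Bigr)\geq
 \mu\Bigl(\bigcap_{j=0}^dT^{-jn}A\Bigr)\quad\text{for all }n.
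\]
Apply Theorem~\ref{thm:dyn} with $T_{j,i}=T^{jp_i}$.
\end{proof}

\begin{remark}\label{rem:CZ}
We saw in the introduction that Theorem~\ref{thm:comb} contains the inclusion
$\NilBohr{d}\subseteq\SG_d^*$. It also recovers \cite[Theorem~1.2]{CZ}. Let $U$
be a neighbourhood of a point $x$ in a compact Hausdorff distal system whose
Ellis group has a closed central filtration of length $d$. Choose a continuous
function that is $1$ at $x$ and vanishes off $U$. It generates a minimal
metrizable factor of the orbit closure of $x$, whose Ellis group inherits such
a filtration of length at most $d$. By \cite{QZ}, a minimal metrizable system
with this property is an inverse limit of $d$-step nilsystems. The set of
return times of $x$ to $U$ is therefore $\NilBohr{d}$, and so it is $\SG_d^*$.
\end{remark}

\section{Two counterexamples}\label{sec:examples}

We end by showing that the gap bound is optimal and that it has no analogue for
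combinatorial lines.

\begin{proposition}\label{prop:sharp}
For every $d\geq2$ there are a set $E$ with $d^*(E)>0$ and a sequence $P$ such
that $C_d(E)\cap\SG_{d-1}(P)=\varnothing$.
\end{proposition}

\begin{proof}
Let $b_i=4^id$, $p_1=1$ and $p_{i+1}=b_ip_i$. Every integer $n\geq0$ has a
unique expansion $n=\sum_ix_ip_i$ with $0\leq x_i<b_i$. The set $E_0$ of those
$n$ with $x_i<b_i-d$ for all $i$ has upper density at least
$\prod_i(1-4^{-i})>0$. Consider the homogeneous polynomial of degree $d$
\[
 Q(x)=\sum_ix_i(x_i-x_{i+1})\cdots(x_i-x_{i+d-1}).
\]
Fix a prime $q>d$, and choose $E\subseteq E_0$ of positive upper density on
which $Q$ is constant modulo $q$.

Let $\alpha\in\mathcal S_{d-1}$. Only $i=\max\alpha$ contributes to
$Q(\one_\alpha)$, so $Q(\one_\alpha)=1$. If $n\in E$ has digits $x$, then
$n+jp_\alpha$ has digits $x+j\one_\alpha$ for $0\leq j\leq d$. The polynomial
$j\mapsto Q(x+j\one_\alpha)$ is monic of degree $d$, so it is not constant
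modulo $q$ on $\{0,\ldots,d\}$. Thus $p_\alpha\notin C_d(E)$.
\end{proof}

Conlon and Kam\v{c}ev \cite{CK} showed that the wildcard set of a monochromatic
line need not be a union of few intervals. We combine their idea of colouring
by runs of letters with a count of letters in short windows.

\begin{proposition}\label{prop:HJ}
For every $k\geq1$ there is a finite colouring of the words over $\{1,2,3\}$
such that no monochromatic combinatorial line has its wildcard set in
$\mathcal S_k$.
\end{proposition}

\begin{proof}
For a word $\omega$, a letter $j$ and $t\in\Z$, let $n_j(\omega,t)$ be the
number of positions in $\{t+1,\ldots,t+k\}$ at which $\omega$ has the letter
$j$. Given $\tau\in\{1,\ldots,k\}^3$, form an auxiliary word as follows. For
each $t$ in increasing order, list in increasing order the letters $j$ with
$n_j(\omega,t)\geq\tau_j$. Then add the letter $1$ at both ends. Let
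$\chi_\tau(\omega)$ be the number of pairs of unequal adjacent letters in this
word, modulo $3$. Colour $\omega$ by $(\chi_\tau(\omega))_\tau$.

Let a line $\ell$ have wildcard set $\alpha\in\mathcal S_k$. The integers $t$
whose window meets $\alpha$ form a set $I$ of consecutive integers. Put
$\tau_j=\max_{t\in I}n_j(\ell(j),t)$. For $t\in I$ and $j'\neq j$,
\[
 n_j(\ell(j'),t)<n_j(\ell(j),t)\leq\tau_j.
\]
So the auxiliary word of $\ell(j)$ is $x\,j\cdots j\,y$, where the middle block
is nonempty and $x,y$ are nonempty words independent of $j$. Let $a$ be the
last letter of $x$ and $b$ the first letter of $y$. Up to a constant,
$\chi_\tau(\ell(j))$ equals $\one_{j\neq a}+\one_{j\neq b}$. In some order its
three values are $0,2,2$ if $a=b$, and $1,1,2$ otherwise. The line is therefore
not monochromatic.
\end{proof}

\end{document}
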